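\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.75cm,bottom=2.75cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of compactness for a $4$-NLS]{A short proof of compactness for a minimization problem associated to a fourth order nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\gamma,\beta,\alpha>0$ and $0<\sigma N<4$, consider the minimization of
\[
E(u):=\frac{\gamma}{2}\int_{\R^N}|\Delta u|^2\,dx-\frac{\beta}{2}\int_{\R^N}|\nabla u|^2\,dx-\frac{\alpha}{2\sigma+2}\int_{\R^N}|u|^{2\sigma+2}\,dx
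\]
among the functions of $H^2(\R^N)$ with mass $\int_{\R^N}|u|^2\,dx=c$. Boussa\"id, Fern\'andez and Jeanjean proved that minimizing sequences are precompact up to translations above a critical mass, and that this mass is zero when $\sigma<\max\{4/(N+1),1\}$. We give a short proof of their theorem. Averaging the energy over the translates of a cut-off yields one inequality which excludes vanishing and dichotomy together. No vanishing lemma, Brezis--Lieb lemma, profile decomposition or subadditivity is used. Small masses are handled by comparing the volume of a set of frequencies with that of a box containing it.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the standing waves of the mixed dispersion nonlinear Schr\"odinger equation
\begin{equation}\label{evolution}
i\partial_t\psi-\gamma\Delta^2\psi-\beta\Delta\psi+\alpha|\psi|^{2\sigma}\psi=0,\quad (t,x)\in\R\times\R^N,
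\end{equation}
a model from nonlinear optics, see \cite{FiIlPa,KaSh}. A function $\psi=e^{i\lambda t}u(x)$ solves \eqref{evolution} when its profile solves
\begin{equation}\label{4nls}\tag{$4$-NLS}
\gamma\Delta^2u+\beta\Delta u+\lambda u=\alpha|u|^{2\sigma}u,\quad u\in H^2(\R^N).
\end{equation}
Profiles of a given mass $c>0$ arise as minimizers for
\begin{equation}\label{m}
m(c):=\inf_{u\in S(c)}E(u),\qquad S(c):=\Big\{u\in H^2(\R^N):\int_{\R^N}|u|^2\,dx=c\Big\},
\end{equation}
where
\[
E(u):=\frac{\gamma}{2}\int_{\R^N}|\Delta u|^2\,dx-\frac{\beta}{2}\int_{\R^N}|\nabla u|^2\,dx-\frac{\alpha}{2\sigma+2}\int_{\R^N}|u|^{2\sigma+2}\,dx,
\]
and $\lambda$ is then the Lagrange multiplier.

\medbreak
Problem \eqref{m} was treated in \cite{BoCaMoNa} for $\beta\le0$. For $\beta>0$, the symbol $\gamma|\xi|^4-\beta|\xi|^2$ is minimal on a sphere rather than at the origin, and this changes the picture at small mass. Masses above an explicit bound were considered in \cite{LuZhZh}. The result we reprove is the main theorem of N.~Boussa\"id, A.~J.~Fern\'andez and L.~Jeanjean.

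\begin{thm}[{\cite[Theorem 1.2]{BoFeJe}}]\label{th1}
Let $N\ge1$, $\gamma,\beta,\alpha>0$ and $0<\sigma N<4$. There is a number $c_0\in[0,\infty)$ with the following properties.
\begin{itemize}
\item[i)] For each $c>c_0$, all minimizing sequences of $m(c)$ are precompact in $H^2(\R^N)$ up to translations, and so $m(c)$ is achieved.
\item[ii)] $c_0=0$ whenever $\sigma<\max\big\{\frac{4}{N+1},1\big\}$.
\end{itemize}
Moreover, for every $c>0$, the Lagrange multiplier of any minimizer of $m(c)$ satisfies $\lambda>\frac{\beta^2}{4\gamma}$.
\end{thm}

\begin{remark} $ $
\begin{itemize}
\item[a)] By the method of \cite{CaLi}, point i) implies that the set of minimizers is orbitally stable.
\item[b)] A second proof was given by A.~J.~Fern\'andez, L.~Jeanjean, R.~Mandel and M.~Mari\c{s} \cite[Theorem 1.2]{FeJeMaMa}. Using the Tomas--Stein inequality, they also showed that the range in ii) is optimal. This converse is not part of Theorem~\ref{th1} and we do not reprove it.
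\end{itemize}
\end{remark}

We now outline the argument. As in \cite{BoFeJe,FeJeMaMa}, it is organized around the condition
\begin{equation}\label{strict}
\mu(c):=m(c)+\frac{\beta^2}{8\gamma}\,c<0.
\end{equation}
Let $\theta_R(u)$ be the largest fraction of the mass of $u$ contained in a ball of radius $R$. Our main observation, Lemma~\ref{key}, is that under \eqref{strict} every $u\in S(c)$ of low energy satisfies
\begin{equation}\label{key-intro}
|\mu(c)|\,\big(1-\theta_R(u)^\sigma\big)\le E(u)-m(c)+\frac CR.
\end{equation}
To obtain it, we use a truncation of $u$ to the ball $B_R(y)$ as a competitor and integrate in $y$. By \eqref{key-intro}, an almost minimizer has almost all of its mass in a single ball, so compactness follows from Rellich's theorem. It then remains to check \eqref{strict} for small $c$. We do so with functions whose Fourier transform is the indicator of a set. One estimate, Lemma~\ref{box}, applies to all bounded sets in all dimensions. A thin box gives the exponent $4/(N+1)$, and a thin shell gives the exponent $1$.

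\medbreak
Let us compare this with earlier work. In \cite{BoFeJe}, compactness is obtained along the customary lines of the Concentration-Compactness principle \cite{Lions}. Vanishing is excluded by Lions' lemma and the study of an auxiliary minimization problem. Dichotomy is excluded by the Brezis--Lieb lemma \cite{BrLi} and the subadditivity properties of $m$. In \cite{LuZhZh} a profile decomposition is used instead. Inequality \eqref{key-intro} replaces all of these tools. Beyond basic functional analysis and Plancherel's formula, we only use the Gagliardo--Nirenberg inequality and Rellich's theorem. We are not aware of an earlier occurrence of \eqref{key-intro}, but its ingredients are classical. The quantity $\theta_R$ is the concentration function used in \cite{Lions}, and Lemma~\ref{basic} ii) is the usual homogeneity argument for a pure power. Averaging over the translates of a localizing function appears in the works of E.~H.~Lieb \cite{Lieb} and of J.~G.~Conlon, E.~H.~Lieb and H.-T.~Yau \cite{CoLiYa}. The idea of proving tightness directly, without Lions' alternative, was carried out for other problems by D.~Hundertmark and Y.-R.~Lee \cite{HuLe}.

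As for ii), the proof in \cite{BoFeJe} needs two unrelated constructions: anisotropic Gaussians, and truncated Bessel functions together with their asymptotics. The reduction to the quotient \eqref{J} below, and the fact that examples of Knapp type account for the range in ii), are due to \cite{FeJeMaMa}. See also \cite[Section 3]{LeWe}, where Knapp's example is computed on thickened spherical caps. Lemma~\ref{box} is Knapp's argument. Our only change is to state it for an arbitrary set, so that neither the geometry of caps nor a separate treatment of $N=1$ is needed.

\medbreak
Section~\ref{sect-prelim} contains the elementary properties of the energy and the definition of $c_0$. In Section~\ref{sect-compact} we prove \eqref{key-intro} and deduce compactness. Section~\ref{sect-test} contains the test functions and the proof of Theorem~\ref{th1}. Two variants are recorded in Section~\ref{sect-ext}. Until then, the hypotheses of Theorem~\ref{th1} are in force.

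\begin{notation}
Functions are complex valued. We write $\|\cdot\|_q$ for the norm of $L^q(\R^N)$ and set $\|u\|^2:=\|\Delta u\|_2^2+\|\nabla u\|_2^2+\|u\|_2^2$. The open ball with center $y$ and radius $R$ is $B_R(y)$, with $B_R:=B_R(0)$, and $|A|$ is the Lebesgue measure of $A$. Throughout,
\[
p:=2\sigma+2,\qquad k:=\sqrt{\frac{\beta}{2\gamma}},\qquad L:=\Delta+k^2.
\]
The letter $C$ stands for positive constants depending at most on $N,\gamma,\beta,\alpha,\sigma$ and $c$.
\end{notation}

\section{Preliminary results}\label{sect-prelim}

We need the Gagliardo--Nirenberg inequality \cite[Lecture II]{Nir} in the form
\begin{equation}\label{GN}
\|u\|_p^p\le B_N(\sigma)\,\|\Delta u\|_2^{\frac{\sigma N}{2}}\|u\|_2^{p-\frac{\sigma N}{2}},\quad\forall\ u\in H^2(\R^N).
\end{equation}
Since $\|\Delta u\|_2\le\|Lu\|_2+k^2\|u\|_2$ and $\|\nabla u\|_2^2\le\|\Delta u\|_2\|u\|_2$, we also have
\begin{equation}\label{norm}
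\|u\|\le C\big(\|Lu\|_2+\|u\|_2\big),\quad\forall\ u\in H^2(\R^N).
\end{equation}
Expanding $\|Lu\|_2^2=\|\Delta u\|_2^2-2k^2\|\nabla u\|_2^2+k^4\|u\|_2^2$ shows that
\[
\Phi(u):=\frac\gamma2\|Lu\|_2^2-\frac\alpha p\|u\|_p^p=E(u)+\frac{\beta^2}{8\gamma}\|u\|_2^2.
\]
Thus $\mu(c)=\inf_{S(c)}\Phi$, and $E$ and $\Phi$ have the same minimizing sequences and minimizers on $S(c)$.

\begin{lem}\label{basic}
Let $c>0$.
\begin{itemize}
\item[i)] $\mu(c)>-\infty$, and the set $\{u\in S(c):\Phi(u)\le0\}$ is bounded in $H^2(\R^N)$.
\item[ii)] If $v\in H^2(\R^N)$ and $\|v\|_2^2=sc$ with $0\le s\le1$, then $\Phi(v)\ge s^{\sigma+1}\mu(c)$.
\end{itemize}
\end{lem}

\begin{proof}
i) On $S(c)$, \eqref{GN} gives $\Phi(u)\ge\frac\gamma2\|Lu\|_2^2-C(1+\|Lu\|_2)^{\sigma N/2}$. Since $\sigma N/2<2$, both claims follow, the second with the help of \eqref{norm}.

\smallbreak
\noindent ii) Write $v=\sqrt s\,w$ with $w\in S(c)$. As $s\ge s^{\sigma+1}$,
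\[
\Phi(v)=s\,\frac\gamma2\|Lw\|_2^2-s^{\sigma+1}\frac\alpha p\|w\|_p^p\ge s^{\sigma+1}\Phi(w)\ge s^{\sigma+1}\mu(c).\qedhere
\]
\end{proof}

Following \cite{FeJeMaMa}, we define the critical mass through a quotient. Set
\begin{equation}\label{J}
J(u):=\frac{\|Lu\|_2^2\,\|u\|_2^{2\sigma}}{\|u\|_p^p},\qquad
c_0:=\Big(\frac{\gamma(\sigma+1)}{\alpha}\inf_{H^2(\R^N)\setminus\{0\}}J\Big)^{1/\sigma}\in[0,\infty).
\end{equation}
For $u\in S(c)$, the inequality $\Phi(u)<0$ can be rewritten as $J(u)<\frac{\alpha c^\sigma}{\gamma(\sigma+1)}$. Since $J(tu)=J(u)$ for $t>0$, we obtain
\begin{equation}\label{threshold}
\mu(c)<0\iff c>c_0.
\end{equation}

\section{A sufficient condition for the existence of a minimizer}\label{sect-compact}

Here we show that $\mu(c)<0$ implies compactness. For $u\in S(c)$ and $R>0$, let
\[
\theta_R(u):=\sup_{y\in\R^N}\frac1c\int_{B_R(y)}|u|^2\,dx\in(0,1].
\]

\begin{lem}\label{key}
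Assume that $\mu(c)<0$. For all $u\in S(c)$ with $\Phi(u)\le0$ and all $R\ge2$,
\[
|\mu(c)|\,\big(1-\theta_R(u)^\sigma\big)\le\Phi(u)-\mu(c)+\frac CR.
\]
\end{lem}

\begin{proof}
Write $\mu=\mu(c)$ and $\theta=\theta_R(u)$. Fix a smooth $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. The cut-off $\chi(x):=\eta(R-|x|)$ equals $1$ on $B_{R-1}$ and vanishes outside $B_R$, and $|\nabla\chi|+|\Delta\chi|\le C$ uniformly in $R\ge2$. For $y\in\R^N$, put $u_y:=\chi(\cdot-y)\,u$.

We have $\frac1c\|u_y\|_2^2\le\frac1c\int_{B_R(y)}|u|^2\,dx\le\theta\le1$. As $\mu<0$, Lemma~\ref{basic} ii) gives
\begin{equation}\label{lower}
\frac{\mu\,\theta^\sigma}{c}\int_{B_R(y)}|u|^2\,dx\le\Phi(u_y).
\end{equation}
On the other hand, $u_y=u$ on $B_{R-1}(y)$. On the remaining layer we discard the nonpositive term $-\frac\alpha p|u_y|^p$ and bound $Lu_y$ by Leibniz' rule. This yields
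\begin{equation}\label{upper}
\Phi(u_y)\le\int_{B_{R-1}(y)}\Big(\frac\gamma2|Lu|^2-\frac\alpha p|u|^p\Big)dx
+C\int_{B_R(y)\setminus B_{R-1}(y)}\big(|\Delta u|^2+|\nabla u|^2+|u|^2\big)\,dx.
\end{equation}
By Fubini's theorem, $\int_{\R^N}\int_{B_r(y)}f\,dx\,dy=|B_r|\int_{\R^N}f\,dx$ for any $f\in L^1(\R^N)$. Hence, combining \eqref{lower} with \eqref{upper}, integrating in $y$ and dividing by $|B_R|$, we get
\[
\mu\,\theta^\sigma\le(1-\rho)\,\Phi(u)+C\rho\,\|u\|^2,\qquad\text{where}\quad\rho:=\frac{|B_R\setminus B_{R-1}|}{|B_R|}\le\frac NR.
\]
Finally, $|\Phi(u)|\le|\mu|$, and $\|u\|\le C$ by Lemma~\ref{basic} i). Thus $\mu\,\theta^\sigma\le\Phi(u)+C/R$, and subtracting $\mu$ from both sides gives the result.
\end{proof}

\begin{prop}\label{compact}
If $\mu(c)<0$, then every minimizing sequence $\{u_n\}\subset S(c)$ is precompact in $H^2(\R^N)$ up to translations, and the infimum is achieved.
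\end{prop}

\begin{proof}
\textbf{Step 1: }\textit{Choice of the translations.}
\smallbreak
For large $n$ we have $\Phi(u_n)\le0$. Hence $\{u_n\}$ is bounded in $H^2(\R^N)$ and, by Lemma~\ref{key},
\begin{equation}\label{tight}
\lim_{R\to\infty}\,\liminf_{n\to\infty}\,\theta_R(u_n)=1.
\end{equation}
In particular there is $R_0$ such that, after dropping finitely many terms and translating each $u_n$, the ball $B_{R_0}$ carries more than half of the mass of every $u_n$. Let $R\ge R_0$. The supremum defining $\theta_R(u_n)$ may then be restricted to the balls carrying more than half of the mass. Any such ball meets $B_{R_0}$, so it lies in $B_{3R}$. Therefore
\begin{equation}\label{centered}
\int_{B_{3R}}|u_n|^2\,dx\ge c\,\theta_R(u_n),\quad\forall\ R\ge R_0.
\end{equation}

\medbreak
\noindent\textbf{Step 2: }\textit{Strong convergence.}
\smallbreak
From any subsequence, extract a further one which converges weakly in $H^2(\R^N)$ to some $u$. Then $\|u\|_2^2\le c$. By Rellich's theorem $u_n\to u$ in $L^2(B_{3R})$ for each $R$, so \eqref{tight} and \eqref{centered} give $\|u\|_2^2\ge c$. Hence $u\in S(c)$ and $u_n\to u$ in $L^2(\R^N)$. By \eqref{GN}, also $u_n\to u$ in $L^p(\R^N)$. Consequently
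\[
\lim_{n\to\infty}\frac\gamma2\|Lu_n\|_2^2=\mu(c)+\frac\alpha p\|u\|_p^p\le\Phi(u)+\frac\alpha p\|u\|_p^p=\frac\gamma2\|Lu\|_2^2.
\]
Since $Lu_n$ converges weakly to $Lu$ in $L^2(\R^N)$, it converges strongly. By \eqref{norm}, $u_n\to u$ in $H^2(\R^N)$, and so $\Phi(u)=\mu(c)$.
\end{proof}

\section{A class of test functions}\label{sect-test}

By \eqref{J}, proving that $c_0=0$ amounts to making $J$ arbitrarily small. The next lemma turns this into a question about volumes.

\begin{lem}\label{box}
Let $A$ be a set of positive measure contained in a box $P=\prod_{j=1}^N[a_j,a_j+\ell_j]$, and assume that $\big||\xi|^2-k^2\big|\le\varepsilon$ on $A$. Then $u(x):=\int_Ae^{ix\cdot\xi}\,d\xi$ belongs to $H^2(\R^N)\setminus\{0\}$ and satisfies
\[
\|Lu\|_2\le\varepsilon\|u\|_2,\qquad J(u)\le C\,\frac{\varepsilon^2\,|P|}{|A|^{\sigma+1}}.
\]
\end{lem}

\begin{proof}
Plancherel's formula gives $u\in H^2(\R^N)$, $\|u\|_2^2=(2\pi)^N|A|$ and the first inequality. Suppose that $|x_j|\le1/(N\ell_j)$ for all $j$. Then $|x\cdot(\xi-a)|\le1$ for all $\xi\in P$, where $a=(a_1,\dots,a_N)$, and so
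\[
|u(x)|\ge\int_A\cos\big(x\cdot(\xi-a)\big)\,d\xi\ge\frac{|A|}{2}.
\]
These points $x$ fill a box of volume $(2/N)^N/|P|$. Thus $|A|^{2\sigma+2}\le C|P|\,\|u\|_p^p$, while the numerator of $J(u)$ is at most $C\varepsilon^2|A|^{\sigma+1}$.
\end{proof}

\begin{prop}\label{small}
We have $\mu(c)\le0$ for all $c>0$. If $\sigma<\max\big\{\frac4{N+1},1\big\}$, then $c_0=0$.
\end{prop}

\begin{proof}
Let $0<\delta<1$. We apply Lemma~\ref{box} to two sets.
\begin{itemize}
\item[a)] \textit{A thin box.} Take $A=P=[k,k+\delta^2]\times[0,\delta]^{N-1}$. Then $|A|=|P|=\delta^{N+1}$ and $\varepsilon=(2k+N)\delta^2$ is admissible. Hence $J(u)\le C\delta^{4-\sigma(N+1)}$.
\item[b)] \textit{A thin shell.} Take $A=\{k\le|\xi|\le k+\delta\}$ and $P=[-k-1,k+1]^N$. Then $|A|\ge N|B_1|k^{N-1}\delta$ and $\varepsilon=(2k+1)\delta$ is admissible. Hence $J(u)\le C\delta^{1-\sigma}$.
\end{itemize}
For either set, $\mu(c)\le\Phi(\sqrt c\,u/\|u\|_2)\le\frac\gamma2\varepsilon^2c$, and letting $\delta\to0$ gives $\mu(c)\le0$. If $\sigma<4/(N+1)$ or $\sigma<1$, one of the two bounds on $J(u)$ tends to $0$ with $\delta$, so $c_0=0$.
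\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th1}}]
Let $c_0$ be given by \eqref{J}. Point i) follows from \eqref{threshold} and Proposition~\ref{compact}, and point ii) from Proposition~\ref{small}. Now let $c>0$ be arbitrary and let $u\in S(c)$ be a minimizer with Lagrange multiplier $\lambda$. Testing \eqref{4nls} against $u$ gives
\[
\Big(\lambda-\frac{\beta^2}{4\gamma}\Big)c=\alpha\|u\|_p^p-\gamma\|Lu\|_2^2=\frac{\alpha\sigma}{\sigma+1}\|u\|_p^p-2\mu(c).
\]
The right-hand side is positive, since $u\ne0$ and $\mu(c)\le0$ by Proposition~\ref{small}.
\end{proof}

\section{Some extensions}\label{sect-ext}

\subsection{Real valued functions} $ $
\medbreak
Theorem~\ref{th1} also holds if $S(c)$ is restricted to real functions. Sections~\ref{sect-prelim} and~\ref{sect-compact} are unchanged. Let $u$ be as in Lemma~\ref{box}. As $L$ has real coefficients, $\|u\|_2^2$ and $\|Lu\|_2^2$ are the sums of the corresponding quantities for $\operatorname{Re}u$ and $\operatorname{Im}u$. Hence one of these two functions, say $v$, is nonzero and satisfies $\|Lv\|_2\le\varepsilon\|v\|_2$. Also one of them, say $w$, satisfies $\|w\|_p\ge\frac12\|u\|_p$, and then $J(w)\le2^pJ(u)$. This is all that Proposition~\ref{small} requires.

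\subsection{The mass critical case} $ $
\medbreak
The strict inequality $\sigma N<4$ was used only in Lemma~\ref{basic} i). If $\sigma N=4$, then \eqref{GN} gives on $S(c)$
\[
\Phi(u)\ge\frac\gamma2\|Lu\|_2^2-\frac\alpha pB_N(\sigma)\,c^\sigma\big(\|Lu\|_2+k^2\sqrt c\big)^2,
\]
so that lemma remains true when $\alpha B_N(\sigma)c^\sigma<\gamma(\sigma+1)$. For $N\ge5$ we have $\sigma<1$, and hence $c_0=0$. The same proof then gives compactness and the bound on $\lambda$ for all such $c$, which is \cite[Theorem 7.3]{BoFeJe}.

\end{document}
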